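\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\V{\mathcal{V}}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\ord{ord}

\begin{document}
\title[Sums of few squares on varieties of minimal degree]
{Sums of few squares on varieties of minimal degree via B\'ezout and Sard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert's three-squares theorem for ternary quartics was extended by
Blekherman, Plaumann, Sinn, and Vinzant to all real varieties $X$ of minimal
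degree, on which $\dim(X)+1$ squares represent any nonnegative quadratic form.
We give a short proof of their result from the theorems of B\'ezout and Sard.
It uses no Cohen-Macaulay rings, no discriminants, and no classification, and
it applies directly to singular varieties. The same two lemmas show, uniformly
in $X$, that a generic nonnegative form has $2^{\codim(X)}$ inequivalent
representations of this length.
\end{abstract}
\maketitle

\section*{Introduction}

A nonnegative polynomial is rarely a sum of squares for reasons of degree
alone, but when it is, very few squares are needed. Two suffice for a binary
form, $n$ for a quadratic form in $n$ variables, and, as Hilbert proved in
1888, three for a ternary quartic \cite{Hilbert}. Blekherman, Smith, and
Velasco identified the geometry behind these cases. Among nondegenerate
irreducible varieties with dense real points, those on which all nonnegative
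quadratic forms are sums of squares are the varieties of minimal degree
\cite{BSV}. The number of squares was then determined by Blekherman, Plaumann,
Sinn, and Vinzant \cite{BPSV}. The purpose of this note is a simpler proof of
their theorem.

\begin{Thm*}[Theorem~\ref{thm:main}]
If $X\subset\P^n$ is irreducible, nondegenerate, of minimal degree, and has
dense real points, then $\dim(X)+1$ squares of linear forms suffice to
represent any nonnegative element of $\R[X]_2$.
\end{Thm*}

The proof in \cite{BPSV} follows Hilbert in deforming a representation along
with the form it represents. It has an algebraic and a geometric part. The
algebraic part shows that $\dim(X)+1$ linear forms without a common zero on $X$
generate all quadratic forms. It combines the Cohen-Macaulay property of
$\R[X]$ \cite{EG}, the syzygies of a regular sequence, and the vanishing of the
quadratic deficiency \cite{BSV}. The geometric part shows that the positive
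forms with smooth zero locus make up a dense and connected subset of the
nonnegative cone. This rests on Bertini's theorem and on a codimension estimate
for the real discriminant. The later generalization by Blekherman, Sinn, Smith,
and Velasco \cite{BSSV} also works with syzygies and the discriminant.

One can instead invoke the classification of varieties of minimal degree and
treat each family separately. Quadrics are covered by the S-lemma. For the
Veronese surface, there is a proof through Jacobians by Powers, Reznick,
Scheiderer, and Sottile \cite{PRSS}, and an elementary but long proof by
Pfister and Scheiderer \cite{PS}. For rational normal scrolls, the theorem is a
factorization result for matrix polynomials, which Leep and, later, Hanselka
and Sinn derived from the theory of quadratic forms; see \cite{HS}.

We keep Hilbert's idea of deforming a representation, but replace both parts of
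the argument. For the algebraic part, we match the first few Taylor
coefficients of a quadratic form at $\deg(X)$ points, and B\'ezout's theorem
forces the error to be zero (Lemma~\ref{lem:bezout}). For the geometric part,
we move along a single ray, chosen by Sard's theorem, on which any base point
of a representation would have to be real (Lemma~\ref{lem:sard}). We never
compute the dimension of $\R[X]_2$, and the singularities of $X$ and of its
quadric sections play no role. The complete proof is in
Section~\ref{sec:length}.

Several ingredients have precedents. The statement of Lemma~\ref{lem:bezout}
and the closedness of the set of sums of $\dim(X)+1$ squares are in
\cite{BPSV}, and the multiplicity estimate \eqref{eq:bezout} is a standard use
of B\'ezout's theorem. That a non-real base point imposes two real conditions
is the heart of Hilbert's proof. Sard's theorem is applied to sums of squares
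by Scheiderer \cite{Sch}. Blekherman, Sinn, Velasco, and Zhang use a generic
line to avoid a bad locus of codimension two when $X$ is smooth \cite{BSVZ}.
The observation that a base point must be real where the differential has
corank one also occurs, for a particular fourfold, in \cite[Section~4.1]{ZCW}.

In Section~\ref{sec:count}, which is not needed for the theorem above, we use
the same lemmas to count representations.

\begin{Thm*}[Theorem~\ref{thm:count}]
For $X$ as above, the representations of a generic nonnegative quadratic form
by $\dim(X)+1$ real squares fall into exactly $2^{\codim(X)}$ equivalence
classes.
\end{Thm*}

This count was proved for surfaces and conjectured in general in \cite{BPSV}.
It is by now known family by family: see \cite{CLR} for curves, \cite{CPSV} for
quadrics, \cite{PRSS} for the Veronese surface, \cite{HS} for scrolls, and
\cite{BPSV} for the reduction of cones. Our proof is a single induction, which
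we have not seen elsewhere: projecting from a real point of $X$ halves the
number of representations. Such projections were used to bound the number of
squares from below in \cite{BSSV}. We do not consider the complex and
indefinite representations, which \cite{BPSV} also counts for surfaces.

\section{The Length of Sum-of-Squares Representations}\label{sec:length}

Throughout, $X\subset\P^n$ is a nondegenerate irreducible real projective
variety in which $X(\R)$ is Zariski-dense. In particular, $X$ is irreducible
over $\C$. We write $m=\dim(X)$ and $c=n-m$, and we assume that $X$ has minimal
degree, that is, $\deg(X)=c+1$. We leave aside the trivial case $m=0$, in which
$X=\P^0$. Put $R=\R[X]$. A form in $R_2$ is \emph{nonnegative} or
\emph{positive} if it is so at all points of $X(\R)$.

\begin{Thm}[\cite{BPSV}]\label{thm:main}
For every nonnegative $f\in R_2$ there are $\ell_0,\dots,\ell_m\in R_1$ with
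$f=\ell_0^2+\dots+\ell_m^2$.
\end{Thm}

We have to determine the image of the map
\[
\phi\colon R_1^{m+1}\to R_2,\qquad
\ell=(\ell_0,\dots,\ell_m)\ \mapsto\ \ell_0^2+\dots+\ell_m^2 .
\]
Its differential at $\ell$ has image
$\langle\ell\rangle_2=\ell_0R_1+\dots+\ell_mR_1$. We call $\ell$
\emph{base-point-free} if the $\ell_i$ have no common zero in $X(\C)$. Since
$\dim(X)=m$, a generic real tuple is base-point-free. Besides the implicit
function theorem, we use three textbook facts; see \cite[Lecture~18]{Harris}
and \cite[\S\S2--3]{Milnor}.
\begin{itemize}
\item \emph{Degree.} A base-point-free tuple defines a finite map $X\to\P^m$.
A general fiber consists of $\deg(X)$ smooth points, at each of which the map
is a local analytic isomorphism.
\item \emph{B\'ezout's theorem.} A curve cut out of $X$ by $m-1$ hyperplanes
has degree at most $\deg(X)$. If a form of degree $k$ has finitely many zeros
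on a curve of degree $d$, then it has at most $kd$, counted with multiplicity.
\item \emph{Sard's theorem.} For a $C^\infty$ map $\R^a\to\R^b$, almost every
point of $\R^b$ is a regular value, meaning that the differential is surjective
at all of its preimages.
\end{itemize}

\begin{Lem}\label{lem:bezout}
If $\ell$ is base-point-free, then $\langle\ell\rangle_2=R_2$.
\end{Lem}

\begin{proof}
We may extend scalars to $\C$ and replace the $\ell_i$ by another basis of
their span. So we can assume that the fiber $\{p_0,\dots,p_c\}$ of
$\pi=(\ell_0:\dots:\ell_m)\colon X\to\P^m$ over $o=(1:0:\dots:0)$ is general.
We regard forms as functions near this fiber by setting $\ell_0=1$. Then
$\ell_1,\dots,\ell_m$ are local coordinates on $X$ centered at $p_j$, for
every $j$. The orders of vanishing of any nonzero $q\in\C[X]_k$ satisfy
\begin{equation}\label{eq:bezout}
\ord_{p_0}(q)+\dots+\ord_{p_c}(q)\ \le\ k(c+1).
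\end{equation}
Indeed, take a line $L$ through $o$ that does not lie in the proper closed
subset $\pi(X\cap\V(q))$ of $\P^m$. The curve $\pi^{-1}(L)$ has degree at most
$c+1$, passes smoothly through all $p_j$, and contains finitely many zeros of
$q$. Restricting $q$ to it does not lower the orders of vanishing, so
\eqref{eq:bezout} follows from B\'ezout's theorem.

Suppose that a linear form $h$ vanishes at all $p_j$. After subtracting a
linear combination of $\ell_1,\dots,\ell_m$, it vanishes to order at least two
at $p_0$, and so it is zero by \eqref{eq:bezout}. Thus
\begin{equation}\label{eq:kernel}
h(p_0)=\dots=h(p_c)=0\quad\Longleftrightarrow\quad
h\in\C\ell_1+\dots+\C\ell_m .
\end{equation}
Evaluation at the $p_j$ therefore has rank $(n+1)-m=c+1$ on $\C[X]_1$. In other
words, the values of a linear form at $p_0,\dots,p_c$ can be prescribed freely.

Now let $q\in\C[X]_2$. Choose linear forms $h_0$ and then $h_1,\dots,h_m$ such
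that, for all $j$,
\[
h_0(p_j)=q(p_j),\qquad
h_i(p_j)=\frac{\partial(q-\ell_0h_0)}{\partial\ell_i}(p_j)
\quad(1\le i\le m).
\]
Then $r=q-\sum_{i=0}^m\ell_ih_i$ has order at least two at every $p_j$. Let
$Q(\ell_1,\dots,\ell_m)$ be the quadratic term of its Taylor series at $p_0$.
The quadratic form $r-Q$ has order at least two at every $p_j$ and at least
three at $p_0$, so it is zero by \eqref{eq:bezout}. Hence
$q=\sum_i\ell_ih_i+Q(\ell_1,\dots,\ell_m)$, as required.
\end{proof}

\begin{Lem}\label{lem:sard}
Fix a nonnegative $g\in R_2$. For almost every positive $f\in R_2$, all tuples
$\ell$ that satisfy $\phi(\ell)=f+tg$ for some $t\ge0$ are base-point-free.
\end{Lem}

\begin{proof}
By Sard's theorem, we may assume that $f$ is a regular value of the map
$(\ell,t)\mapsto\phi(\ell)-tg$ on $R_1^{m+1}\times\R$. If $\phi(\ell)=f+tg$,
this means that
\[
R_2=\langle\ell\rangle_2+\R g .
\]
Suppose that $p\in X(\C)$ is a common zero of the $\ell_i$, scaled so that some
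coordinate $x_k(p)$ is $1$. Then the value at $p$ of any form in $R_2$ lies in
$\R\, g(p)$. Among these values are $x_k^2(p)=1$ and $(x_jx_k)(p)=x_j(p)$, so
all coordinates of $p$ are real. For $t\ge0$ we obtain the contradiction
$0=\phi(\ell)(p)=f(p)+tg(p)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X(\R)$ is Zariski-dense, $\phi$ vanishes only at the origin. By
homogeneity, $\|\phi(\ell)\|\ge\delta\|\ell\|^2$ for some $\delta>0$. So $\phi$
is proper, and its image $S$ is a closed cone. By Lemma~\ref{lem:bezout} and
the implicit function theorem, $\phi$ sends base-point-free tuples to interior
points of $S$. Let $g$ be the image of one such tuple, and let $f$ be a
positive form as in Lemma~\ref{lem:sard}.

The form $f+tg=t(g+f/t)$ lies in $S$ for large $t$. Since $S$ is closed, there
is a least $t\ge0$ with $f+tg\in S$. By the choice of $f$, this form is the
image of a base-point-free tuple, and hence an interior point of $S$. The
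minimality of $t$ forces $t=0$. Thus the closed set $S$ contains almost every
element of the open cone of positive forms. It therefore contains the closure
of that cone, which is the cone of nonnegative forms.
\end{proof}

\begin{Rem}
Sard's theorem also shows that the bound is sharp. Any $m$ linear forms have a
common zero in $X(\C)$, so the analogue of $\phi$ for $m$ squares is nowhere a
submersion. Its image therefore has measure zero.
\end{Rem}

\section{The Number of Representations in Every Dimension}\label{sec:count}

Two representations $f=\phi(\ell)=\phi(\ell')$ are \emph{equivalent} if $\ell$
and $\ell'$ differ by an orthogonal matrix. This happens exactly when
$\sum\ell_i^2=\sum\ell_i'^{\,2}$ holds in the polynomial ring
$\R[x]=\R[x_0,\dots,x_n]$, that is, when they have the same Gram matrix
\cite{CLR,CPSV}.

Call a positive form \emph{regular} if all of its preimages under $\phi$ are
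base-point-free. The regular forms make up a semialgebraic cone $U$. It is open,
because $\phi$ is proper and having a base point is a closed condition. By
Lemma~\ref{lem:sard}, the nonnegative forms outside $U$ have measure zero, so
they lie in a hypersurface. Thus a generic nonnegative form is regular.

\begin{Thm}\label{thm:count}
Every regular form has exactly $2^c$ inequivalent representations as a sum of
$m+1$ squares in $R$.
\end{Thm}

Let $M\subset\R[x]_2$ be the set of positive semidefinite quadratic forms of
rank at most $m+1$, and let $\rho\colon M\to R_2$ be restriction to $X$. This
map is proper because $\phi$ is, and we have to count the points of
$\rho^{-1}(f)$. Suppose that $G=\sum\ell_i^2\in M$ with the $\ell_i$ linearly
independent, as they are in any base-point-free tuple. Near $G$, the set $M$
agrees with the manifold of forms of rank $m+1$, whose tangent space is
\[
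T_G\ =\ \ell_0\R[x]_1+\dots+\ell_m\R[x]_1\ \subset\ \R[x]_2 .
\]
The differential $\dd\rho\colon T_G\to R_2$ is again restriction to $X$.

\begin{Lem}\label{lem:cover}
\leavevmode
\begin{itemize}
\item[(a)] If $\ell$ is base-point-free, then $\dd\rho$ is bijective at
$G=\sum\ell_i^2$. In particular, the manifold of forms of rank $m+1$ has the
same dimension as $R_2$.
\item[(b)] The fibers of $\rho$ over $U$ are finite and all have the same size.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Surjectivity is Lemma~\ref{lem:bezout}. For injectivity, we return to the
setting of its proof and suppose that $\sum\ell_ih_i$ vanishes on $X$. Then
$h_0$ vanishes at all $p_j$. By \eqref{eq:kernel}, we can absorb $\ell_0h_0$
into the other terms and assume $h_0=0$. Differentiating at $p_j$ now gives
$h_i(p_j)=0$ for all $i$ and $j$. By \eqref{eq:kernel} again, $\sum\ell_ih_i$
is a polynomial in the local coordinates $\ell_1,\dots,\ell_m$. As it vanishes
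on $X$, it is zero.

(b) By (a), $\rho$ is a proper local homeomorphism over $U$, so the size of its
fibers is finite and locally constant on $U$. Let $f,g\in U$. By
Lemma~\ref{lem:sard}, after an arbitrarily small change of $f$, all forms
$f+tg$ with $t\ge0$ lie in $U$. Then so does the segment from $f$ to $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We use induction on $c$. If $c=0$, then $X=\P^n$ and a positive form is its own
unique preimage under $\rho$. Let $c\ge1$. By Lemma~\ref{lem:cover}(b), it is
enough to find one regular form with $2^c$ preimages.

Fix a smooth real point $p$ of $X$ and a real vector representing it. Let
$X'\subset\P^{n-1}$ be the closure of the projection of $X$ from $p$. A cone
that is smooth at its vertex is a linear space, so $X$ is not a cone with
vertex $p$. Hence $\dim(X')=m$ and $\deg(X')\le\deg(X)-1=\codim(X')+1$; see
\cite[Lecture~18]{Harris}. As $X'$ is irreducible and nondegenerate, it has
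minimal degree, and its real points are dense. The ring $\R[X']$ is the subring
of $R$ generated by the linear forms that vanish at $p$.

Let $f\in\R[X']_2$ be regular on $X'$. Since $f(p)=0$, every representation of
$f$ on $X$ consists of linear forms that vanish at $p$, and so it is a
representation on $X'$. By induction, $\rho^{-1}(f)$ has $2^{c-1}$ points. Let
$G=\sum\ell_i^2$ be one of them. We will show that $G$ splits into two points
when $f$ is pushed into the positive cone.

The $\ell_i$ have no common zero on $X'$, so they are linearly independent.
Moreover, $X'$ contains the projection of every tangent line to $X$ at $p$. The
$m+1$ differentials $\dd\ell_i$ therefore span the cotangent space of $X$ at
$p$, and they satisfy just one linear relation, up to scaling.

For $Q=\sum\ell_ih_i\in T_G$, put $v(Q)=(h_0(p),\dots,h_m(p))$. This is well
defined, because the derivative of $Q$ at $p\in\R^{n+1}$ is
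$\sum h_i(p)\ell_i$. Let $K\subset T_G$ be the kernel of $\dd\rho$. If $Q\in K$,
then $v(Q)$ is a relation among the $\dd\ell_i$. If in addition $v(Q)=0$, then
all $h_i$ lie in $\R[X']_1$, and $Q=0$ by Lemma~\ref{lem:cover}(a) for $X'$.
Thus $v$ is injective on $K$, and $\dim(K)\le1$. On the other hand,
$\dim(T_G)=\dim(R_2)$, and the image of $\dd\rho$ lies in the hyperplane
$\{q\in R_2: q(p)=0\}$. So the image is this hyperplane, and $K$ is a line.

Choose a positive $g\in R_2$ with $g(p)=1$. Then $\rho$ is transverse to the
line $f+\R g$ near $G$. There, the preimage of this line is a smooth curve
$G(s)$ with $G(0)=G$ and with $\dot G(0)$ spanning $K$. The map
$\ell\mapsto\sum\ell_i^2\in M$ is a submersion at linearly independent tuples,
so we can write $G(s)=\sum\ell_i(s)^2$ with $\ell_i(s)$ smooth in $s$ and
$\ell_i(0)=\ell_i$. Evaluating $\rho(G(s))=f+t(s)g$ at $p$ gives
\[
t(s)\ =\ \sum_{i=0}^m \ell_i(s)(p)^2\ =\ as^2+O(s^3),
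\qquad a=\tfrac14\|v(\dot G(0))\|^2>0 .
\]
For small $\varepsilon>0$, the equation $t(s)=\varepsilon$ therefore has
exactly two solutions near $0$, and $\dot t(s)\neq0$ at both. At these two
points the image of $\dd\rho$ contains $g$, so it is all of $R_2$ by
transversality. In particular, the corresponding tuples are base-point-free.

Since $\rho$ is proper, all preimages of $f+\varepsilon g$ lie close to
$\rho^{-1}(f)$ when $\varepsilon$ is small. Hence the positive form
$f+\varepsilon g$ is regular and has $2\cdot2^{c-1}$ preimages.
\end{proof}

\begin{Exm}
A positive ternary quartic that defines a smooth curve is regular, since a
common zero of three conics is a singular point of the sum of their squares.
Successive projections take the Veronese surface in $\P^5$ to a cubic scroll in
$\P^4$, a quadric in $\P^3$, and finally $\P^2$. Going back up, the number of
representations doubles three times. This recovers the eight representations
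found in \cite{PRSS}.
\end{Exm}

\end{document}
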